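\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.8cm, a4paper]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ft}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\norm}[1]{\|#1\|}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Decay and $L^1$ scattering for NLS]{Pointwise decay and $L^1$ scattering
for the energy critical nonlinear Schr\"odinger equation via Galilean invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Huang and Song on pointwise decay
and $L^1$ scattering for the 3D quintic Schr\"odinger equation. We treat $|u|^4$
as a potential. By a Galilean identity used by Journ\'e, Soffer and Sogge, the
profile $e^{-it\Delta}u(t)$ then solves a linear equation in $L^1$ whose
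coefficient is integrable in time. No Hardy spaces, frequency decompositions or
bootstrap for the decay are needed, and data in $L^1\cap H^2$ suffice.
\end{abstract}

\maketitle

\section{Introduction}

We study the quintic Schr\"odinger equation in three space dimensions,
\begin{equation}\label{eq:NLS}
i\partial_t u+\Delta u=\mu|u|^4u,\qquad u(0)=u_0,
\end{equation}
which is defocusing for $\mu=1$ and focusing for $\mu=-1$. The kernel of the
free propagator gives
\begin{equation}\label{eq:disp}
\norm{e^{it\Delta}f}_{L^\infty}\le (4\pi|t|)^{-3/2}\norm{f}_{L^1},
\end{equation}
and the question is whether scattering solutions of \eqref{eq:NLS} with
integrable data decay at this rate too.

The scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserves the
equation, the energy $E(u)=\int\frac12|\nabla u|^2+\frac\mu6|u|^6\,dx$ and the
scattering norm $\norm{u}_{L^{10}_{t,x}}$. When this norm is finite, the
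\emph{profile}
\[
v(t)=e^{-it\Delta}u(t)
\]
has limits in the energy space as $t\to\pm\infty$, but that alone gives no rate
of decay. Fan and Zhao \cite{FZ} obtained the rate $|t|^{-3/2}$ for sufficiently
regular data in $L^1$. Guo, Huang and Song \cite{GHS} proved more: for data in
$H^3\cap L^1$ the profile is continuous and convergent in $L^1$, and the final
state may be prescribed in the same space. They estimate
$e^{-it\Delta}(|u|^4u)$ in $L^1$ by Miyachi's endpoint theorem \cite{Miyachi},
at the cost of three derivatives in a Hardy space and a factor
$(1+|t|)^{3/2}$. The first loss is met by a Hardy space Leibniz rule, which they
prove with paraproducts and vector-valued maximal inequalities. The second is
met by a bootstrap that uses the endpoint Strichartz estimate. Later Kowalski
\cite{Kowalski}, building on \cite{FKVZ}, proved the decay estimate for initial
or final data in $\dot H^1\cap L^1$ by a bootstrap in Lorentz spaces. His
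theorems concern the decay of $u$, and we know of no proof of the assertions
about the profile other than the one in \cite{GHS}.

The purpose of this note is to derive all of these assertions from one linear
estimate that has neither loss. The case $m=3$ of the following statement is
\cite[Theorem 1.1]{GHS}, with one necessary correction explained below.

\begin{thm}\label{Th1}
Let $m\ge2$ be an integer.

(1) Suppose that $u$ solves \eqref{eq:NLS} on $\R$, with
$\norm{u}_{L^{10}_{t,x}(\R\times\R^3)}\le K$ and $u_0\in H^m\cap L^1$. Then
$u\in C(\R;H^m)$, $e^{-it\Delta}u(t)\in C(\R;L^1)$ and
\begin{equation}\label{eq:decay}
\norm{u(t)}_{L^\infty}\le
\exp\big(C(K)\norm{u_0}_{H^2}^4\big)\,\norm{u_0}_{L^1}\,|t|^{-3/2}.
\end{equation}
There are $\phi_\pm\in H^m\cap L^1$ and a constant $C_u$ for which
\begin{gather}
\lim_{t\to\pm\infty}\big(\norm{u(t)-e^{it\Delta}\phi_\pm}_{H^m}
+\norm{e^{-it\Delta}u(t)-\phi_\pm}_{L^1}\big)=0,\label{eq:scat}\\
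\norm{u(t)-e^{it\Delta}\phi_\pm}_{L^\infty}\le C_u|t|^{-5},\qquad \pm t>0.
\label{eq:rate}
\end{gather}

(2) Let $\phi_+\in H^m\cap L^1$. Put $I=\R$ if $\mu=1$, and $I=[T,\infty)$ with
$T=T(\phi_+)$ large if $\mu=-1$. Exactly one solution
$u\in C(I;H^m)\cap L^{10}_{t,x}(I\times\R^3)$ satisfies
$\norm{u(t)-e^{it\Delta}\phi_+}_{H^m}\to0$ as $t\to+\infty$. For this solution
$e^{-it\Delta}u(t)\in C(I;L^1)$, and \eqref{eq:scat}, \eqref{eq:rate} hold on
$I$ with the upper sign. If $\mu=-1$, then $I$ may be replaced by any larger
interval, $\R$ included, to which $u$ extends with finite scattering norm. The
corresponding statements hold at $-\infty$.
\end{thm}

In \cite{GHS}, part (2) is stated with $I=\R$ for both signs. For $\mu=-1$ this
cannot hold for every $\phi_+$, because the solution may blow up backward in
time. We give an example in Remark \ref{rem:focusing}.

For $\mu=1$, Colliander, Keel, Staffilani, Takaoka and Tao
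\cite[Theorem 1.1]{CKSTT} proved that every datum in $\dot H^1$ generates a
global solution in $C(\R;\dot H^1)\cap L^{10}_{t,x}(\R\times\R^3)$. As in
\cite{GHS}, this is what makes the solution in part (2) global; our proof uses
it for nothing else. For $\mu=-1$ the scattering norm is finite for data below
the ground state, by \cite{KM} in the radial case and by the recent preprint
\cite{SZ} in general.

The idea of the proof is to write
\[
e^{-it\Delta}(|u|^4u)=\big(e^{-it\Delta}\,|u|^4\,e^{it\Delta}\big)v
\]
and to estimate the operator in parentheses as a whole. Although $e^{it\Delta}$
is unbounded on $L^1$, the operator $e^{-it\Delta}Ve^{it\Delta}$ has norm at
most $\norm{\hat V}_{L^1}$ there, for every $t$. This is the cancellation lemma
of Journ\'e, Soffer and Sogge \cite{JSS}. Soffer and Wu
\cite[Theorem 1.2 and Section 2]{SW} deduced from it exponential $L^p$ bounds
for wave operators when $\hat V\in L^1_tL^1_\xi$. They also treated
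nonlinearities as potentials, obtaining $L^\infty$ bounds for Hartree-type
equations. The linear mechanism below is thus due to these authors, although we
prove it in full. Our observation is that the classical $H^2$ theory puts
$V=|u|^4$ in this class globally in time, and that both parts of
Theorem \ref{Th1} follow at once.

\section{Proof of the main Theorem}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending at most on $m$. We set
$F(u)=|u|^4u$ and $\ft f(\xi)=\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The
closure of an interval $I$ in $[-\infty,+\infty]$ is denoted by $\bar I$.

A \emph{solution} on $I$ is a function $u\in C(I;L^2)$ that lies in
$L^{10}_{t,x}(J\times\R^3)$ for all compact $J\subset I$ and whose profile
satisfies
\begin{equation}\label{eq:duhamel}
v(t)=v(t_0)-i\mu\int_{t_0}^te^{-is\Delta}F(u(s))\,ds,\qquad t,t_0\in I.
\end{equation}
The integral converges in $L^2$, since $F(u)\in L^2_{t,x}(J\times\R^3)$. For the
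same reason, the usual $\dot H^1$ solutions are solutions in this sense as soon
as their data lie in $L^2$.

We use two textbook tools. The first consists of the Moser estimates
\begin{gather}
\norm{|u|^4}_{H^2}\lesssim\norm{u}_{L^\infty}^3\norm{u}_{H^2},\qquad
\norm{F(u)}_{H^m}\lesssim\norm{u}_{L^\infty}^4\norm{u}_{H^m},\label{eq:moser}\\
\norm{F(u)}_{W^{m,10/7}}\lesssim\norm{u}_{L^{10}}^4\norm{u}_{W^{m,10/3}}.
\label{eq:moser2}
\end{gather}
They follow from the ordinary product rule, H\"older's inequality and the
Gagliardo--Nirenberg inequality \cite{Nirenberg}
\[
\norm{\nabla^ju}_{L^r}\lesssim
\norm{u}_{L^p}^{1-j/l}\norm{\nabla^lu}_{L^q}^{j/l},
\qquad \tfrac1r=\tfrac{1-j/l}{p}+\tfrac{j/l}{q},\quad 0<j<l\le m,
\]
with $(p,q)=(\infty,2)$ and $(p,q)=(10,\frac{10}3)$.

The second is the non-endpoint Strichartz estimate
\cite[Section 2.3]{Cazenave}. Let $J$ be an interval, $t_0\in\bar J$,
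$G\in L^1(J;L^2)$ and
$z(t)=e^{it\Delta}f+\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds$. Then, with time norms
taken over $J$,
\begin{equation}\label{eq:str}
\norm{z}_{L^q_tL^r_x}\lesssim\norm{f}_{L^2}
+\min\big(\norm{G}_{L^1_tL^2_x},\norm{G}_{L^{10/7}_{t,x}}\big)
\end{equation}
for $(q,r)=(\infty,2)$, $(3,\frac{18}5)$, $(\frac{10}3,\frac{10}3)$.
Differentiating and using $W^{1,18/5}\subset L^\infty$, we get
\begin{equation}\label{eq:strS}
\begin{split}
\norm{z}_{S(J)}&:=\norm{z}_{L^\infty_tH^m}+\norm{z}_{L^3_tL^\infty_x}
+\norm{z}_{L^{10/3}_tW^{m,10/3}}\\
&\lesssim\norm{f}_{H^m}
+\min\big(\norm{G}_{L^1_tH^m},\norm{G}_{L^{10/7}_tW^{m,10/7}}\big).
\end{split}
\end{equation}

The next lemma is the classical $H^m$ theory (compare
\cite{Cazenave} and \cite[Section 3]{CKSTT}). It makes no reference to
integrable data, and \cite{GHS} takes it as known. We prove it only to keep the
note self-contained.

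\begin{lem}[Classical theory]\label{lem:classical}
(a) Two solutions on $I$ that agree at one time are equal.

(b) If $u$ is a solution on $I$ with
$\norm{u}_{L^{10}_{t,x}(I\times\R^3)}\le K$, and $u(t_0)\in H^m$ for some
$t_0\in I$, then $u\in C(I;H^m)$ and
$\norm{u}_{S(I)}\le C(K,m)\norm{u(t_0)}_{H^m}$.

(c) For $f\in H^m$ and $T$ large, there is exactly one solution in
$C([T,\infty);H^m)\cap L^{10}_{t,x}$ whose profile tends to $f$ in $H^m$ as
$t\to+\infty$.
\end{lem}

\begin{proof}
(a) Let $u(t_0)=w(t_0)$, and let $J\subset I$ be a compact interval containing
$t_0$. On $J$, the two bounds in \eqref{eq:str} give $u-w\in L^{10/3}_{t,x}$ and
\[
\norm{u-w}_{L^{10/3}_{t,x}}\lesssim
\big(\norm{u}_{L^{10}_{t,x}}^4+\norm{w}_{L^{10}_{t,x}}^4\big)
\norm{u-w}_{L^{10/3}_{t,x}}.
\]
Taking $J$ short shows that the closed set $\{t:u(t)=w(t)\}$ is also open in
$I$.

For (b) and (c) we first solve the equation near $t_0\in\R\cup\{+\infty\}$. Let
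$\norm{f}_{H^m}\le A$ and $\delta>0$. Choose $J=[t_0-\tau,t_0+\tau]$, or
$J=[T,\infty)$ if $t_0=+\infty$, so that
$\norm{e^{it\Delta}f}_{L^3(J;L^\infty)}\le\delta$. This is possible by
\eqref{eq:strS}, and since $H^m\subset L^\infty$ we may take $\tau$ to depend
only on $A$ and $\delta$. The set
\[
B=\{u:\ \norm{u}_{L^\infty(J;H^m)}\le2A,\
\norm{u}_{L^3(J;L^\infty)}\le2\delta\}
\]
is complete in the metric of $L^\infty_tL^2_x$. For $u,w\in B$,
\eqref{eq:moser} and H\"older's inequality give
\[
\norm{F(u)}_{L^1_tH^m}\lesssim\delta^3A^2,\qquad
\norm{F(u)-F(w)}_{L^1_tL^2_x}\lesssim\delta^3A\norm{u-w}_{L^\infty_tL^2_x}.
\]
So for $\delta=\delta(A)$ small,
$u\mapsto e^{it\Delta}f-i\mu\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds$ is a
contraction of $B$. Its fixed point lies in $C(J;H^m)$, and its profile tends to
$f$ in $H^m$ as $t\to t_0$. It lies in $L^{10}_{t,x}$ because
$\norm{u}_{L^{10}}^{10}\le\norm{u}_{L^\infty}^8\norm{u}_{L^2}^2$.

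(b) Let $J\subset I$ be a compact interval containing $t_0$ such that
$u\in C(J;H^m)$. Then $\norm{u}_{S(J)}<\infty$ by \eqref{eq:moser} and
\eqref{eq:strS}. For a subinterval $J'$ and $t'\in J'$, \eqref{eq:moser2} and
\eqref{eq:strS} give
\[
\norm{u}_{S(J')}\lesssim\norm{u(t')}_{H^m}
+\norm{u}_{L^{10}_{t,x}(J'\times\R^3)}^4\norm{u}_{S(J')}.
\]
Cutting $J$ into $O(1+K^{10})$ intervals on which the last term can be absorbed,
we find $\norm{u}_{S(J)}\le C(K,m)\norm{u(t_0)}_{H^m}$. By the local
construction and (a), $J$ can therefore be enlarged within $I$, on each side, by
a length independent of $J$. Starting from $J=\{t_0\}$, we exhaust $I$.

(c) Existence is the case $t_0=+\infty$ above. By (b), two such solutions both
lie in $B$ once $A$ and then $T$ are increased, and both are fixed points. Hence
they agree for large $t$, and everywhere by (a).
\end{proof}

We turn to the $L^1$ theory. The following estimate replaces both Miyachi's
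theorem and the Hardy space Leibniz rule.

\begin{lem}[Cancellation lemma \cite{JSS}]\label{lem:JSS}
Let $p\in\{1,2\}$, $\hat V\in L^1$ and $f\in L^2\cap L^p$. For all $t\in\R$,
\[
\norm{e^{-it\Delta}(Ve^{it\Delta}f)}_{L^p}\le\norm{\hat V}_{L^1}\norm{f}_{L^p}.
\]
\end{lem}

\begin{proof}
For a plane wave we have the Galilean identity
\[
e^{-it\Delta}\big(e^{ix\cdot\xi}e^{it\Delta}f\big)(x)
=e^{ix\cdot\xi+it|\xi|^2}f(x+2t\xi),
\]
as both sides have Fourier transform
$\eta\mapsto e^{it(|\eta|^2-|\eta-\xi|^2)}\hat f(\eta-\xi)$. The right side has
$L^p$ norm $\norm{f}_{L^p}$. Multiply by $(2\pi)^{-3}\hat V(\xi)$, integrate in
$\xi$ (the integrals converge in $L^2$), and apply Minkowski's inequality.
\end{proof}

\begin{lem}[Propagation of integrability]\label{lem:L1}
Let $u\in C(I;H^m)$ be a solution with $\norm{u}_{S(I)}<\infty$. Then its
profile extends to $v\in C(\bar I;H^m)$. If $v(t_0)\in L^1$ for one
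$t_0\in\bar I$, then $v\in C(\bar I;L^1)$ and
\begin{equation}\label{eq:L1}
\sup_{t\in\bar I}\norm{v(t)}_{L^1}\le e^{\alpha}\norm{v(t_0)}_{L^1},
\qquad\text{where}\quad
\alpha\lesssim\norm{u}_{L^3_tL^\infty_x}^3\norm{u}_{L^\infty_tH^2}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:moser}, $F(u)\in L^1(I;H^m)$. So $v$ extends as claimed, and
\eqref{eq:duhamel} holds for all $t,t_0\in\bar I$. By Cauchy--Schwarz and
\eqref{eq:moser},
\[
a(t):=\norm{\ft(|u(t)|^4)}_{L^1}\lesssim\norm{|u(t)|^4}_{H^2}
\lesssim\norm{u(t)}_{L^\infty}^3\norm{u(t)}_{H^2},
\]
so $\alpha:=\int_Ia(t)\,dt$ obeys the stated bound.

Put $f=v(t_0)$. Then \eqref{eq:duhamel} reads $v=f+\cT v$, where $\cT$ is the
linear operator on $C(\bar I;L^2)$ given by
\[
\cT w(t)=-i\mu\int_{t_0}^te^{-is\Delta}\big(|u(s)|^4e^{is\Delta}w(s)\big)\,ds.
\]
Lemma \ref{lem:JSS} and induction on $n$ give
\[
\norm{\cT^nw(t)}_{L^p}\le\frac1{n!}\Big|\int_{t_0}^ta(s)\,ds\Big|^n\,
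\sup_{s\in\bar I}\norm{w(s)}_{L^p},\qquad p=1,2.
\]
The case $p=2$ shows that $\cT^nv\to0$, so that $v=\sum_{n\ge0}\cT^nf$ in $L^2$.
The case $p=1$ shows that this series converges in $L^1$ as well, and gives
\eqref{eq:L1}. Finally, by \eqref{eq:duhamel} and Lemma \ref{lem:JSS},
\[
\norm{v(t)-v(t')}_{L^1}\le e^\alpha\norm{f}_{L^1}\Big|\int_{t'}^ta(s)\,ds\Big|,
\qquad t,t'\in\bar I.
\]
Hence $v\in C(\bar I;L^1)$.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}

In part (1), take $I=\R$ and $t_0=0$. In part (2), take $t_0=+\infty$ and let
$u$ be the solution of Lemma \ref{lem:classical}(c) with $f=\phi_+$. If $\mu=1$,
apply \cite[Theorem 1.1]{CKSTT} to the datum $u(T)$; by
Lemma \ref{lem:classical}(a) this extends $u$ to $\R$ with finite scattering
norm. Uniqueness on $I$ follows from Lemma \ref{lem:classical}(a) and (c).

In both parts $v(t_0)\in L^1$, and Lemma \ref{lem:classical}(b) gives
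$u\in C(I;H^m)$ and $\norm{u}_{S(I)}<\infty$. By Lemma \ref{lem:L1},
\[
v\in C(\bar I;H^m\cap L^1).
\]
This contains the continuity of the profile in $L^1$ and, with
$\phi_\pm=v(\pm\infty)$, the convergence \eqref{eq:scat}. Next,
\eqref{eq:disp} and \eqref{eq:L1} give
\[
\norm{u(t)}_{L^\infty}=\norm{e^{it\Delta}v(t)}_{L^\infty}
\le e^\alpha\norm{v(t_0)}_{L^1}|t|^{-3/2}.
\]
In part (1) this is \eqref{eq:decay}, because Lemma \ref{lem:classical}(b) with
$m=2$ yields $\alpha\le C(K)\norm{u_0}_{H^2}^4$. Finally, let $t\in I$ be
positive. By Sobolev embedding, \eqref{eq:duhamel}, \eqref{eq:moser} and the
decay just proved,
\[
\norm{u(t)-e^{it\Delta}\phi_+}_{L^\infty}\lesssim\norm{v(t)-\phi_+}_{H^m}
\lesssim\int_t^\infty\norm{u(s)}_{L^\infty}^4\norm{u(s)}_{H^m}\,ds
\le C_u\,t^{-5}.
\]
This is \eqref{eq:rate}. The statements at $-\infty$ follow from the symmetry
$u(t)\mapsto\overline{u(-t)}$. \qed

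\begin{remark}\label{rem:focusing}
For $\mu=-1$ one cannot always take $I=\R$ in part (2). To see this we use data
with a quadratic phase, an idea of Cazenave and Weissler \cite{CW}. Fix a real
$\psi\in C_0^\infty(\R^3)$ with $E(\psi)<0$. For $b$ large, Picard iteration in
the algebra $H^2$ gives a solution $w\in C([0,1/b];H^2)$ of
\[
i\partial_sw+\Delta w=-(1-bs)^4|w|^4w,\qquad w(0)=\psi.
\]
Its pseudo-conformal transform
\[
u(t,x)=(1+bt)^{-3/2}\,e^{\frac{ib|x|^2}{4(1+bt)}}\,
w\Big(\frac t{1+bt},\frac x{1+bt}\Big)
\]
solves \eqref{eq:NLS} on $[0,\infty)$ with $u_0=e^{ib|x|^2/4}\psi$. It is bounded
in $L^2$ and is $O((1+bt)^{-3/2})$ in $L^\infty$, so its scattering norm on
$[0,\infty)$ is finite. By Lemmas \ref{lem:classical}(b) and \ref{lem:L1}, it has
a final state $\phi_+\in H^m\cap L^1$.

Suppose that part (2) held on $\R$ for this $\phi_+$. By uniqueness, $u$ would
extend to a solution in $C(\R;H^m)$. By Glassey's virial identity
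\cite{Glassey}, the function $y(t)=\norm{xu(t)}_{L^2}^2$ would satisfy
\[
y'=4\operatorname{Im}\int\bar u\,x\cdot\nabla u\,dx,\qquad
y''=16E(u_0)-\tfrac{16}3\norm{u}_{L^6}^6\le16E(u_0).
\]
Since $y'(0)=2by(0)$ and $8E(u_0)=8E(\psi)+b^2y(0)$, it would follow that
\[
y(t)\le(1+bt)^2y(0)+8E(\psi)t^2.
\]
The right side is negative at $t=-1/b$, a contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cazenave}
T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in
Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CW}
T. Cazenave and F. B. Weissler, Rapidly decaying solutions of the nonlinear
Schr\"odinger equation, \emph{Comm. Math. Phys.} 147 (1992), 75--100.

\bibitem{CKSTT}
J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global
well-posedness and scattering for the energy-critical nonlinear Schr\"odinger
equation in $\R^3$, \emph{Ann. of Math.} 167 (2008), 767--865.

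\bibitem{FKVZ}
C. Fan, R. Killip, M. Visan and Z. Zhao, Dispersive decay for the mass-critical
nonlinear Schr\"odinger equation, arXiv:2403.09989.

\bibitem{FZ}
C. Fan and Z. Zhao, Decay estimates for nonlinear Schr\"odinger equations,
arXiv:2007.04491.

\bibitem{Glassey}
R. T. Glassey, On the blowing up of solutions to the Cauchy problem for
nonlinear Schr\"odinger equations, \emph{J. Math. Phys.} 18 (1977), 1794--1797.

\bibitem{GHS}
Z. Guo, C. Huang and L. Song, Pointwise decay of solutions to the energy
critical nonlinear Schr\"odinger equations, arXiv:2205.05244.

\bibitem{JSS}
J.-L. Journ\'e, A. Soffer and C. D. Sogge, Decay estimates for Schr\"odinger
operators, \emph{Comm. Pure Appl. Math.} 44 (1991), 573--604.

\bibitem{KM}
C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the
energy-critical, focusing, non-linear Schr\"odinger equation in the radial case,
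\emph{Invent. Math.} 166 (2006), 645--675.

\bibitem{Kowalski}
M. Kowalski, Dispersive decay for the energy-critical nonlinear Schr\"odinger
equation, arXiv:2411.01466.

\bibitem{Miyachi}
A. Miyachi, On some singular Fourier multipliers, \emph{J. Fac. Sci. Univ. Tokyo
Sect. IA Math.} 28 (1981), 267--315.

\bibitem{Nirenberg}
L. Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola
Norm. Sup. Pisa} 13 (1959), 115--162.

\bibitem{SW}
A. Soffer and X. Wu, $L^p$ boundedness of the scattering wave operators of
Schr\"odinger dynamics with time-dependent potentials and applications, Part I,
arXiv:2012.14356.

\bibitem{SZ}
Q. Su and Z. Zhao, Scattering below the ground state for the three-dimensional
focusing energy-critical NLS, arXiv:2609.30228.

\end{thebibliography}

\end{document}
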